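\documentclass[journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathsf{N}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Cooperation Without Agreement: Amplify-Forward Achieves the Capacity of Large Gaussian Diamond Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In degraded and semideterministic relay channels, capacity is achieved by nodes that agree on an index and then transmit it coherently. Much less is known about the best way to cooperate when the links are too noisy for such agreement. We settle this question for a range of Gaussian diamond networks. A source of power $P$ is heard in independent noise by $K$ relays, which transmit to the destination with total power $Q$. We prove that if $Q<\sqrt{1+P}$ and $K$ exceeds a finite threshold, the capacity is exactly $\frac12\log\big(1+\frac{KPQ}{1+P+Q}\big)$. This rate is strictly below the cut-set bound, and it is achieved by amplify-forward. The converse covers arbitrary codebooks and arbitrary relay maps, even with unlimited look-ahead. Its main tool is an extension of the Gaussian information bottleneck inequality to coded inputs.
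\end{abstract}

\section{Introduction}
Decode-forward achieves the capacity of the degraded relay channel \cite{CE79}, and partial-decode-forward achieves that of the semideterministic relay channel \cite{EA82}. Kolte, \"Ozg\"ur and Permuter \cite{KOP15} showed that decoding is not essential in the latter. Over a deterministic link, two nodes can agree on a bin index of the received signal and forward it coherently, and this remains optimal in state-dependent models where the relay cannot decode. The main question they left open is how nodes should cooperate without decoding when the links are noisy.

Consider this question in the Gaussian diamond network of Schein and Gallager \cite{SG00}, with $K$ relays. Each relay hears the source in independent noise, and the destination hears the sum of the relay signals. When $K$ is large, a relay can decode only a small part of the message, yet coherent transmission is indispensable. Amplify-forward obtains coherence with no agreement at all, at the price of forwarding the relays' noise. It is natural to expect that relays which know the codebook can remove some of this noise. To our knowledge, the capacity of the symmetric network was known exactly only when the first hop is strong enough for every relay to decode at the full beamforming rate of the second hop.

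The main contribution of this paper is a converse showing that no such improvement is possible when the total relay power is below an explicit value and the relays are sufficiently numerous. Amplify-forward is then exactly optimal, for finite $K$, although it does not meet the cut-set bound.

The converse examines a group of relays that is large, but much smaller than the whole network. We show that a code which beats amplify-forward must look Gaussian to a group of a suitable size. Such a group cannot forward less noise without forwarding less information about the source, and we show that the loss outweighs the saving.

\subsection*{Related Work}
Gastpar and Vetterli \cite{GV05} showed that amplify-forward approaches the cut-set bound when the number of relays and their total power both grow without bound. Niesen and Diggavi \cite{ND13} showed that bursty amplify-forward is within $1.8$ bits of the capacity of every symmetric diamond network. Chern and \"Ozg\"ur \cite{CO14} obtained a gap of order $\log K$ for unequal gains. These results use the cut-set bound, so they cannot give the exact capacity in our regime.

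Exact results are available when the relays observe an i.i.d.\ sequence. Gastpar \cite{Gas08} proved that uncoded transmission minimizes the distortion when the input of our network is a Gaussian source. Sanderovich et al.\ \cite{SSSK08} studied relays that do not know the codebook. For the three-node relay channel without delay, amplify-forward is optimal when it meets the cut-set bound \cite{EHM07}.

Bounds stronger than the cut-set bound were developed for one relay in \cite{WBO19,LO18,EGN22}, and for two relays with digital links to the destination in \cite{WOPS19,GLL26}. A class of discrete relay channels whose capacity is known and lies below the cut-set bound was found in \cite{ARY09}.

Our proof borrows several ideas. Lemma~\ref{lem:transfer} compares entropies through a transportation inequality, in the spirit of \cite{PW16,BWO23}. The artificial Gaussian observation in Lemma~\ref{lem:group} is a variant of a device of Ozarow \cite{Oza80}, which was applied to diamond channels in \cite{KLC15}. The proof of Theorem~\ref{thm:ib} refines the Bayesian Cram\'er--Rao argument \cite{VT68} and uses the monotonicity behind the single-crossing property of \cite{GWSV11}.

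\subsection*{Organization}
Section~\ref{sec:model} sets up the model and lists the standard facts we use. The results are stated in Section~\ref{sec:main} and compared with the classical bounds in Section~\ref{sec:example}. Sections~\ref{sec:cap} and \ref{sec:ib} contain the proofs, and Section~\ref{sec:conc} discusses what remains open.

\section{System Model}\label{sec:model}
Logarithms are natural, and rates are in nats.

\subsection{Gaussian Diamond Network}
At time $i$, relay $k\in[1:K]$ and the destination receive
\[
Z_{k,i}=X_i+N_{k,i},\qquad Y_i=\sum_{k=1}^K X_{k,i}+N_i,
\]
where all noises are independent $\mathcal N(0,1)$. A code of length $n$ and rate $R$ consists of the maps
\begin{IEEEeqnarray*}{rCl}
x^n&:&[1:e^{nR}]\to\mathbb R^n,\\
x_{k,i}&:&\mathbb R^{i-1}\to\mathbb R,\qquad 1\le k\le K,\ 1\le i\le n,\\
\hat m&:&\mathbb R^n\to[1:e^{nR}],
\end{IEEEeqnarray*}
with $X_{k,i}=x_{k,i}(Z_k^{i-1})$. The message is uniform, and the power constraints are
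\[
\frac1n\sum_{i}\E X_i^2\le P,\qquad \frac1n\sum_{k,i}\E X_{k,i}^2\le Q .
\]
The capacity $C$ is the supremum of the rates at which the average error probability can be made to vanish.

We prove the converse for relays with unlimited look-ahead, that is, $X_k^n=f_k(Z_k^n)$ for arbitrary measurable $f_k$. The achievability scheme is strictly causal and gives each relay power $Q/K$. The result therefore also holds for relays without delay, and under individual power constraints $Q/K$.

\subsection{Conventions and Standard Facts}
In Theorem~\ref{thm:ib} and in the proofs, signals are random vectors in $\mathbb R^d$ with finite second moments. \emph{Every entropy, mutual information, divergence and inner product is divided by $d$.} Thus $\ip UV=\frac1d\E[U^{\sf T}V]$ and $\|U\|^2=\ip UU$. We write
\[
\mmse(U|V)=\|U-\E[U|V]\|^2,\qquad \EP(U|V)=\frac{e^{2h(U|V)}}{2\pi e}.
\]
The symbols $G,G_1,G_2,\dots$ denote fresh independent standard Gaussian vectors. We use the following facts.
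\begin{itemize}
\item[(F1)] \emph{Maximum entropy and the entropy power inequality} \cite{EK11}. For every function $\phi$ and every $a\ge0$,
\[
\EP(U|V)\le\|U-\phi(V)\|^2,\qquad \EP(U+\sqrt a\,G|V)\ge \EP(U|V)+a .
\]
\item[(F2)] \emph{Leave-one-out entropy power inequality} \cite{ABBN04,MG19}. For independent $V_1,\dots,V_{L+1}$ with densities,
\[
\EP\Big(\sum_k V_k\Big)\ge\frac1L\sum_{j=1}^{L+1}\EP\Big(\sum_{k\ne j}V_k\Big).
\]
\item[(F3)] \emph{The I-MMSE relation} \cite{GSV05}. For $a\ge 0$,
\[
I(U;\sqrt a\,U+G|V)=\frac12\int_0^a\mmse(U|V,\sqrt q\,U+G)\,dq .
\]
\item[(F4)] \emph{Talagrand's inequality} \cite{Tal96}. If $V\sim\mathcal N(x,\sigma I)$, then $U$ and $V$ can be coupled so that $\|U-V\|^2\le2\sigma D(P_U\|P_V)$.
\end{itemize}

\section{Main Results}\label{sec:main}
The first theorem gives the capacity. Define
\[
\gamma=\frac{KQ}{1+P+Q}.
\]

\begin{thm}\label{thm:cap}
For every $P>0$ there is a constant $c>0$, depending only on $P$, with the following property. If $\epsilon\in(0,1)$ and
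\[
Q\le(1-\epsilon)\sqrt{1+P},\qquad \gamma\ge e^{c/\epsilon},
\]
then the capacity of the Gaussian diamond network is
\begin{equation}\label{eq:cap}
C=\frac12\log(1+\gamma P)=\frac12\log\Big(1+\frac{KPQ}{1+P+Q}\Big),
\end{equation}
and it is achieved by amplify-forward.
\end{thm}

In particular, for any fixed $P>0$ and $0<Q<\sqrt{1+P}$, equality \eqref{eq:cap} holds for all but finitely many $K$. The total relay power may even decrease like a large constant times $1/K$. Some lower bound on $\gamma$ is necessary: if $KQ\le P$, decode-forward achieves $\frac12\log(1+KQ)$, which exceeds \eqref{eq:cap}. The constant $c$ that comes out of our proof is large, and we have not optimized it.

The second theorem is the main tool in the converse. It concerns a node that observes $Z=X+G/\sqrt L$ and produces an output $J$. The quantity $D=I(Z;J|X)$ measures how much noise the node passes on. If $X$ is i.i.d.\ $\mathcal N(0,P)$, the Gaussian information bottleneck inequality \cite{Ooh97,Cou18} states that
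\begin{equation}\label{eq:gib}
e^{2I(X;J)}\le1+LP(1-e^{-2D}).
\end{equation}
This fails for codebooks, since a node that decodes passes on information but no noise. We show that the failure is controlled by
\begin{equation}\label{eq:delta}
\delta(m)=m^2\Big(\frac{P}{1+mP}-\mmse\big(X\,\big|\,X+G/\sqrt m\big)\Big).
\end{equation}
This quantity is nonnegative when $\|X\|^2\le P$, and it vanishes for the Gaussian input.

\begin{thm}\label{thm:ib}
Let $X$ be any random vector with $\|X\|^2\le P$, let $Z=X+G/\sqrt L$, and let $J$ be a random vector such that $X-Z-J$ is a Markov chain. Put $D=I(Z;J|X)$. If $LP\ge1$, $m\ge16L$ and $\delta(m)\le L/3$, then
\begin{equation}\label{eq:ib}
e^{2I(X;J)}\le\max\Big\{1+LP(1-e^{-2D})+6P\delta(m),\ \frac{16L^2P}{m}\Big\}.
\end{equation}
\end{thm}

The correction to \eqref{eq:gib} does not depend on the dimension, and it is linear in $\delta(m)$. The linearity is what makes Theorem~\ref{thm:cap} exact. A correction of order $\sqrt{\delta(m)}$ would give only an asymptotic statement.

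\section{Illustrative Example}\label{sec:example}
Let $P=Q=1$. Decode-forward is limited to $\frac12\log2$ by the first hop. Compress-forward and noisy network coding \cite{LKEC11} use independent relay inputs, so they are limited to $\frac12\log2$ by the second hop. Theorem~\ref{thm:cap} gives
\[
C=\tfrac12\log(1+K/3)\qquad\text{for all sufficiently large }K .
\]

We compare this with the cut-set bound, keeping $P$ and $Q$ general. Put $t=Q/(1+P)$, which is less than $1$ under the hypotheses of Theorem~\ref{thm:cap}. Evaluate the bound with $X\sim\mathcal N(0,P)$ and $X_k=\sqrt{t/K}\,(X'+N_k')$, where $X'\sim\mathcal N(0,P)$, $N'_k\sim\mathcal N(0,1)$, and $X,X',N'_1,\dots,N'_K$ are independent. A cut with $j$ relays on the destination side has value
\[
\frac12\log(1+jP)+\frac12\log\Big(1+\frac{t(K-j)(1+KP)}{K(1+jP)}\Big)
=\frac12\log\Big(1+jP+t\Big(1-\frac jK\Big)(1+KP)\Big).
\]
For every $j$ this is at least $\frac12\log(1+tKP)$. The capacity is $\frac12\log\big(1+\frac{tKP}{1+t}\big)$, where the $t$ in the denominator is the forwarded noise. The cut-set bound does not account for this noise, and Theorem~\ref{thm:cap} shows that its cost cannot be avoided. For $P=Q=1$, the cut-set bound is at least $\frac12\log(1+K/2)$, which exceeds the capacity by more than $0.29$ bits for large $K$.

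\section{Proof of Theorem~\ref{thm:cap}}\label{sec:cap}
The achievability part is the known amplify-forward scheme. For the converse, we suppose that some code does better. The power constraint then implies that the relays forward less noise entropy than amplify-forward does, by an amount $\eta>0$. We bound the information carried by a group of relays from below in Lemma~\ref{lem:group}, and from above by Theorem~\ref{thm:ib}. The two bounds agree at $\eta=0$, and all their error terms are small multiples of $\eta$. Comparing their slopes gives a contradiction.

\subsection*{Proof:}

\subsubsection*{Achievability}
With $t=Q/(1+P)$, let $X_{k,1}=0$ and $X_{k,i}=\sqrt{t/K}\,Z_{k,i-1}$. Each relay uses power at most $Q/K$. The output $Y_{i+1}$ equals $\sqrt{tK}\,X_i$ plus white Gaussian noise of variance $1+t$. This is a point-to-point channel with signal-to-noise ratio $tKP/(1+t)=\gamma P$.

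\subsubsection*{Converse}
By Fano's inequality, it suffices to prove that
\begin{equation}\label{eq:goal}
e^{2I(X;Y)}\le1+\gamma P
\end{equation}
for every blocklength, input distribution and choice of maps $f_k$ that satisfy the power constraints. Below, the constants in $O(\cdot)$ depend only on $P$. We also assume that $\gamma$ exceeds a constant depending only on $P$, which the choice of $c$ ensures. Put
\[
r=\sqrt{1+P},\qquad w_0=\frac{1+P}{Q},
\]
so that $\gamma=K/(1+w_0)\le K$ and $w_0\ge r/(1-\epsilon)>r>1$.

\subsubsection*{Symmetrization}
For each permutation $\pi$ of $[1:K]$, take an independent copy of the system in which relay $k$ uses $f_{\pi(k)}$, and concatenate the copies. This preserves the power constraints and the normalized value of $I(X;Y)$. In the new system, relabeling the relays only permutes the copies. Hence all entropies and inner products are invariant under relabeling, and we work with this system from now on.

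Let $F_k$ be the signal of relay $k$ multiplied by $\sqrt{Kw_0}$. Then $\|F_k\|^2\le1+P$, and $F_1,\dots,F_K$ are independent given $X$. For $1\le L\le K$ and $w\ge0$, define
\[
\bar Z_L=\frac1L\sum_{k=1}^L Z_k,\qquad \bar F_L=\frac1L\sum_{k=1}^LF_k,\qquad W_{L,w}=\bar F_L+\sqrt{w/L}\;G .
\]
After rescaling, the destination observes $Y=W_{K,w_0}$. Amplify-forward corresponds to $F_k=Z_k$. The differences $Z_k-\bar Z_L$, $k\le L$, are independent of $(X,\bar Z_L)$, so
\begin{equation}\label{eq:markov}
X-\bar Z_L-W_{L,w}
\end{equation}
is a Markov chain.

\subsubsection*{Second Moments}
Define
\[
\mu_k=\E[F_k|X],\quad \mu=\frac1K\sum_k\mu_k,\quad p=\|\mu\|^2,\quad s=\ip{F_1}{F_2},\quad v=\|F_1\|^2-s .
\]
Conditional independence gives $s=\ip{\mu_1}{\mu_2}\le\|\mu_1\|^2$. Since $p=s+(\|\mu_1\|^2-s)/K$, we have $s\le p\le\|\mu_1\|^2$. By symmetry, $\ip{F_k}{\mu}=p$ for every $k$, and $\|\bar F_L\|^2=s+v/L$. Therefore
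\begin{equation}\label{eq:mom}
\ip{W_{L,w}-\mu}{\mu}=0,\qquad \|W_{L,w}-\mu\|^2\le\frac{v+w}{L}.
\end{equation}
Using $s+v\le1+P$, we also get
\begin{equation}\label{eq:Ypow}
\EP(Y)\le s+\frac{v+w_0}{K}\le P+\frac1\gamma-(v-1)\Big(1-\frac1K\Big).
\end{equation}

\subsubsection*{Forwarded Noise}
Define $a_L\ge0$ by
\[
\EP(W_{L,r}|X)=\frac{a_L+r}{L}.
\]
For amplify-forward, $a_L=1$. In general,
\begin{IEEEeqnarray}{c}
a_1\le a_2\le\dots\le a_K\le\min\{v,\ 1+P-p\},\label{eq:mono}\\
\EP(W_{L,w}|X)\ge\frac{a_L+w}{L}\quad\text{for all }w\ge r,\label{eq:epi}
\end{IEEEeqnarray}
for the following reasons.
\begin{itemize}
\item[-] Let $V_k=F_k+\sqrt r\,G_k$, so that $\EP(\sum_{k\le L}V_k|X)=L(a_L+r)$. Apply (F2) given $X=x$, bound the arithmetic mean by the geometric mean, take logarithms and average over $x$. By symmetry, the result is $(L+1)(a_{L+1}+r)\ge\frac{L+1}{L}\cdot L(a_L+r)$.
\item[-] The first part of (F1) gives $a_K\le K\mmse(\bar F_K|X)=\|F_1\|^2-\|\mu_1\|^2$. Now use $s\le p\le\|\mu_1\|^2$.
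\item[-] Inequality \eqref{eq:epi} is the second part of (F1).
\end{itemize}

If $a_K\ge1$, then $v\ge1$. In that case \eqref{eq:Ypow} and \eqref{eq:epi} give $\EP(Y)\le P+1/\gamma$ and $\EP(Y|X)\ge1/\gamma$, which proves \eqref{eq:goal}.

Suppose, for a contradiction, that \eqref{eq:goal} fails. Then $a_K<1$, and we may define
\[
\eta_L=1-a_L\in(0,1],\qquad \nu=\frac{\eta_K}{1+w_0}\le\frac12 .
\]
The sequence $\eta_L$ is nonincreasing, so $\nu\le\eta_L/(1+w_0)$ for every $L$. By \eqref{eq:epi}, $\EP(Y|X)\ge(1-\nu)/\gamma$. The failure of \eqref{eq:goal} therefore implies
\begin{equation}\label{eq:Ylow}
\EP(Y)\ge(1-\nu)(P+1/\gamma).
\end{equation}
Comparing \eqref{eq:Ylow} with \eqref{eq:Ypow}, and using \eqref{eq:mono}, we obtain
\begin{equation}\label{eq:vbar}
v\le\bar v:=1+\nu\,\frac{\gamma P+1}{\gamma-1}=1+\nu P+O(\nu/\gamma),\qquad p\le P+\eta_K .
\end{equation}

\subsubsection*{Information Carried by a Group of Relays}
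By \eqref{eq:Ylow}, one noisy version of $\mu$ has large entropy. The first lemma transfers this property to other noisy versions of $\mu$.

\begin{lem}\label{lem:transfer}
Let $\sigma>0$ and $\beta\ge0$. Suppose that each $V\in\{A,B\}$ satisfies
\[
\ip{V-\mu}{\mu}=0,\qquad\|V-\mu\|^2\le\sigma,\qquad\EP(V|X)\ge\sigma e^{-2\beta}.
\]
Then $U=B+\sqrt\sigma\,G$ satisfies
\[
\frac{\EP(U)}{p+2\sigma}\ge e^{-9\beta}\,\frac{\EP(A)}{p+\sigma}.
\]
\end{lem}

\begin{IEEEproof}
For $V\in\{A,B\}$, the divergence of $P_{V|X}$ from $\mathcal N(\mu,\sigma I)$, averaged over $X$, equals
\[
\frac12\log\frac{\sigma}{\EP(V|X)}-\frac12\Big(1-\frac{\|V-\mu\|^2}{\sigma}\Big)\le\beta .
\]
Apply (F4) given $X$ and average. The laws of $A$ and $B$ are then both within quadratic Wasserstein distance $\sqrt{2\sigma\beta}$ of the law of $\mu+\sqrt\sigma G$. By the triangle inequality, they can be coupled so that $\|A-B\|^2\le8\sigma\beta$.

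Under this coupling, compare the law of $(A,U)$ with the law in which $A\sim\mathcal N(0,(p+\sigma)I)$ and $U$ given $A$ is $\mathcal N(A,\sigma I)$. Data processing, the chain rule and convexity of divergence give
\[
D\big(P_U\|\mathcal N(0,(p+2\sigma)I)\big)\le D\big(P_A\|\mathcal N(0,(p+\sigma)I)\big)+\frac{\|A-B\|^2}{2\sigma}.
\]
We have $\|A\|^2\le p+\sigma$ and $\|U\|^2=p+\sigma+\|B-\mu\|^2$. Doubling the last inequality thus yields
\[
\log\frac{p+2\sigma}{\EP(U)}-\frac{\sigma-\|B-\mu\|^2}{p+2\sigma}\le\log\frac{p+\sigma}{\EP(A)}+8\beta .
\]
Finally, $\|B-\mu\|^2\ge\EP(B|X)\ge\sigma(1-2\beta)$, so the subtracted term is at most $\beta$.
\end{IEEEproof}

\begin{lem}\label{lem:group}
For $w\in\{0,r\}$ and every integer $L$ with $\gamma^{1/5}\le L\le\gamma^{1/2}$,
\[
e^{2I(X;W_{L,w})}\ge(1-\nu)\Big(1+\frac{LP}{1+w+\nu P}\Big)\exp\big(-O(\gamma^{-1/5}\eta_L)\big).
\]
\end{lem}

\begin{IEEEproof}
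Write $W=W_{L,w}$ and set
\[
b=\gamma^{-1/4},\qquad u=\frac{\bar v+w}{L},\qquad\sigma=\frac{bu}{2}.
\]
By \eqref{eq:mom}, $\|W-\mu\|^2\le u$. Since $\gamma b/L\ge1/b$,
\begin{equation}\label{eq:Ksig}
K\sigma\ge\frac{(1+w_0)\bar v}{2b}.
\end{equation}
In particular, $w_A:=K\sigma-\bar v$ is at least $w_0$. We apply Lemma~\ref{lem:transfer} to
\[
A=W_{K,w_A},\qquad B=\mu+b(W-\mu)+\sqrt{\sigma-b^2u}\;G_1 .
\]
Its first two hypotheses follow from \eqref{eq:mom}. For the third, note that given $X$, the vector $B$ is distributed as a translate of $bW_{L,w_B}$, where
\[
w_B=\frac{L\sigma}{b^2}-\bar v\ge\frac1{2b}-1\ge r .
\]
Hence \eqref{eq:epi} gives
\[
\EP(A|X)\ge\sigma-\frac{\bar v-a_K}{K},\qquad\EP(B|X)\ge\sigma-\frac{b^2(\bar v-a_L)}{L}.
\]
By \eqref{eq:mono}, \eqref{eq:Ksig} and $Lu\ge1$, both right-hand sides are at least $\sigma(1-2b(\bar v-a_L))$. As $\bar v-a_L=O(\eta_L)$, the third hypothesis holds with $\beta=O(b\eta_L)$.

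The vector $U=B+\sqrt\sigma\,G_2$ equals $(1-b)\mu+bW$ plus Gaussian noise of variance $b(1-b)u$ that is independent of $(X,W)$. Also, $\|\mu-\frac p{p+u}W\|^2\le\frac{pu}{p+u}$. By (F1),
\begin{IEEEeqnarray*}{rCl}
\EP(U|W)&\le&(1-b)^2\frac{pu}{p+u}+b(1-b)u=\frac{(1-b)\,u\,(p+2\sigma)}{p+u},\\
e^{2I(W;U|X)}&\le&\frac{2\sigma}{b(1-b)u}=\frac1{1-b}.
\end{IEEEeqnarray*}
The chain rule gives $I(X;W)\ge I(W;U)-I(W;U|X)$. Together with Lemma~\ref{lem:transfer}, this shows that
\begin{equation}\label{eq:leak}
e^{2I(X;W)}\ge\frac{p+u}{u}\cdot\frac{\EP(U)}{p+2\sigma}\ge e^{-9\beta}\,\frac{p+u}{p+\sigma}\cdot\frac{\EP(A)}{u}.
\end{equation}

It remains to estimate the right-hand side. Since $w_A\ge w_0$, (F1) and \eqref{eq:Ylow} give
\[
\EP(A)\ge\EP(Y)+\frac{w_A-w_0}{K}\ge(1-\nu)\Big(P+\sigma-\frac{\bar v-1}{K}\Big)\ge(1-\nu)(P+\sigma)e^{-O(\nu/\gamma)}.
\]
The function $x\mapsto\log\frac{x+u}{x+\sigma}$ is decreasing, and its derivative is at least $-u/P^2$ for $x\ge P$. Since $p\le P+\eta_L$,
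\[
\frac{p+u}{p+\sigma}\ge\frac{P+u}{P+\sigma}\,e^{-O(\eta_L/L)}.
\]
Substituting into \eqref{eq:leak} yields $e^{2I(X;W)}\ge(1-\nu)(1+P/u)\exp(-O(\gamma^{-1/5}\eta_L))$. By \eqref{eq:vbar}, replacing $\bar v$ with $1+\nu P$ in $u$ costs a further factor $e^{-O(\nu/\gamma)}$.
\end{IEEEproof}

\subsubsection*{Choice of the Group Size}
We next find a signal-to-noise ratio at which the codebook looks Gaussian. Let $L_1=\lfloor\gamma^{1/2}\rfloor$. Then
\begin{IEEEeqnarray*}{rCl}
\int_0^{L_1}\frac{\delta(m)}{m^2}\,dm&\stackrel{(a)}{=}&\log(1+L_1P)-2I(X;\bar Z_{L_1})\\
&\stackrel{(b)}{\le}&\log(1+L_1P)-2I(X;W_{L_1,0})\\
&\stackrel{(c)}{\le}&\log\frac{1+\nu P}{1-\nu}+O(\eta_{L_1})=O(\eta_{L_1}),
\end{IEEEeqnarray*}
where
\begin{itemize}
\item[-] $(a)$ follows from \eqref{eq:delta} and (F3),
\item[-] $(b)$ follows from \eqref{eq:markov}, and
\item[-] $(c)$ is Lemma~\ref{lem:group} with $w=0$.
\end{itemize}
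The integrand is nonnegative, and $\int_{\gamma^{1/4}}^{L_1}dm/m\ge\frac15\log\gamma$. Hence some real $m\in[\gamma^{1/4},L_1]$ satisfies $\delta(m)/m=O(\eta_{L_1}/\log\gamma)$. Fix this $m$ and put
\[
L=\Big\lfloor\frac{m}{64(1+r+P)}\Big\rfloor,\qquad\eta=\eta_L .
\]
Then $\gamma^{1/5}\le L\le L_1$, so $\eta_{L_1}\le\eta$ and
\begin{equation}\label{eq:good}
\delta(m)=O(L\eta/\log\gamma).
\end{equation}
In particular, $LP\ge1$, $m\ge16L$ and $\delta(m)\le L/3$.

\subsubsection*{Comparison of the Two Bounds}
Let $J=W_{L,r}$ and $E=e^{2I(X;J)}$. Lemma~\ref{lem:group} with $w=r$ gives
\begin{equation}\label{eq:lower}
\frac{E-1}{LP}\ge\frac{1-\nu}{1+r+\nu P}-O(\gamma^{-1/5}\eta).
\end{equation}
As $\nu\le\frac12$, it follows that $E>\frac{LP}{4(1+r+P)}\ge16L^2P/m$.

By \eqref{eq:markov}, Theorem~\ref{thm:ib} applies with $Z=\bar Z_L$, and we have just excluded the second term of its maximum. The forwarded noise satisfies
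\[
D=I(\bar Z_L;J|X)\le I(Z_1,\dots,Z_L;J|X)=\frac12\log\frac{a_L+r}{r}.
\]
Using $a_L=1-\eta$ and \eqref{eq:good}, we obtain
\begin{equation}\label{eq:upper}
\frac{E-1}{LP}\le\frac{1-\eta}{1+r-\eta}+O(\eta/\log\gamma).
\end{equation}

Since $1+r+P=r(1+r)$, the main terms of \eqref{eq:lower} and \eqref{eq:upper} satisfy
\[
\frac{1-\nu}{1+r+\nu P}\ge\frac1{1+r}-\frac{r\nu}{1+r},\qquad
\frac{1-\eta}{1+r-\eta}\le\frac1{1+r}-\frac{r\eta}{(1+r)^2}.
\]
Therefore $\eta/(1+r)\le\nu+O(\eta/\log\gamma)$. Substitute $\nu\le\eta/(1+w_0)$ and divide by $\eta>0$ to get
\[
\frac1{1+r}-\frac1{1+w_0}\le O(1/\log\gamma).
\]
Because $w_0\ge r/(1-\epsilon)$, the left-hand side is at least $\epsilon r/(1+r)^2$. Thus $\epsilon\log\gamma$ is bounded by a constant that depends only on $P$. If $c$ is larger than this constant, we contradict $\gamma\ge e^{c/\epsilon}$. This proves \eqref{eq:goal} and Theorem~\ref{thm:cap}.\hfill\IEEEQED

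\section{Proof of Theorem~\ref{thm:ib}}\label{sec:ib}
A codeword has no density, so the usual proof of \eqref{eq:gib} does not apply. We insert a smooth vector $S$ between $X$ and $Z$ and write $I(X;J)=I(S;J)-I(S;J|X)$. Each term is an integral of estimation errors, and each error obeys a Cram\'er--Rao bound. For the subtracted term, that bound points the wrong way. The key step shows that any slack in it forces comparable slack in the first term, where it carries more weight.

\subsection*{Proof:}
If $D=\infty$, the claim follows from $e^{2I(X;Z)}\le1+LP$, so assume $D<\infty$. Write $\delta=\delta(m)$, $\tau=1/L-1/m$ and $\alpha_0=1/(P+1/m)$. Realize the channel as
\[
S=X+G_1/\sqrt m,\qquad Z=S+\sqrt\tau\,G_2,
\]
with $J$ generated from $Z$ using independent randomness. For $q\ge0$, let $T_q=\sqrt q\,S+G_3$ and define
\begin{IEEEeqnarray*}{rClrCl}
\xi_0&=&S-\E[S|J,T_q],&\qquad e_0(q)&=&\|\xi_0\|^2,\\
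\xi_1&=&S-\E[S|X,J,T_q],&\qquad e_1(q)&=&\|\xi_1\|^2 .
\end{IEEEeqnarray*}

We have $I(T_q;J)=I(S;T_q)-I(S;T_q|J)$. As $q\to\infty$, this tends to $I(S;J)$, by data processing and lower semicontinuity of mutual information. The same holds conditionally on $X$. Moreover, $\mmse(S|T_q)\le1/(\alpha_0+q)$ and $\mmse(S|X,T_q)=1/(m+q)$. By (F3),
\begin{equation}\label{eq:int}
2I(S;J)\le\int_0^\infty\Big(\frac1{\alpha_0+q}-e_0(q)\Big)dq,\qquad
2I(S;J|X)=\int_0^\infty\Big(\frac1{m+q}-e_1(q)\Big)dq .
\end{equation}

\subsubsection*{Scores}
The Gaussian vector
\[
\rho=-\sqrt m\,G_1+G_2/\sqrt\tau+\sqrt q\,G_3
\]
is uncorrelated with both $Z-X$ and $T_q-\sqrt q\,X$. It is therefore independent of $(X,Z,T_q)$, and hence of $(X,J,T_q)$. Also, $\ip\rho S=-1$. Put
\[
\varphi=-\sqrt m\,\E[G_1|S],\qquad\psi=\E[G_2|S,J]/\sqrt\tau,\qquad\ell=\|\psi\|^2 .
\]
Given $S$, the variables $X$, $(G_2,J)$ and $G_3$ are independent. Consequently,
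\begin{IEEEeqnarray*}{rCl}
\rho_0&:=&\E[\rho|S,J,T_q]=\varphi+\psi+\sqrt q\,G_3,\\
\rho_1&:=&\E[\rho|X,S,J,T_q]=-\sqrt m\,G_1+\psi+\sqrt q\,G_3 .
\end{IEEEeqnarray*}
In each line the three terms are orthogonal, because $\E[\psi|X,S,G_3]=0$. By \eqref{eq:delta}, $\|\varphi\|^2=m-m^2\mmse(X|S)=\alpha_0+\delta$. These facts and the tower property give
\begin{equation}\label{eq:score}
\|\rho_0\|^2=\alpha_0+\delta+\ell+q,\qquad\|\rho_1\|^2=m+\ell+q,\qquad\ip{\rho_0}{\xi_0}=\ip{\rho_1}{\xi_1}=-1 .
\end{equation}
In particular, $e_0(q)$ and $e_1(q)$ are positive. Since $\ip\varphi S=-1$ and $\|S\|^2\le1/\alpha_0$,
\begin{equation}\label{eq:lin}
\|\varphi+\alpha_0S\|^2=\alpha_0+\delta-2\alpha_0+\alpha_0^2\|S\|^2\le\delta .
\end{equation}

\subsubsection*{Comparison of the Two Estimation Errors}
Let $\zeta=\rho_1+\xi_1/e_1(q)$. This vector is orthogonal to every square-integrable function of $(X,J,T_q)$. By \eqref{eq:score}, it is also orthogonal to $\xi_1$. It is therefore orthogonal to $S$, to $\xi_0$ and to $G_1=\sqrt m(S-X)$. Its squared norm
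\begin{equation}\label{eq:theta}
\theta(q):=\|\zeta\|^2=\ip\zeta{\rho_1}=m+\ell+q-\frac1{e_1(q)}
\end{equation}
is the slack in the Cram\'er--Rao bound for $e_1(q)$.

As $\rho_0-\rho_1=\varphi+\sqrt m\,G_1$, these orthogonality relations and \eqref{eq:lin} give
\[
\ip\zeta{\rho_0}=\theta+\ip{\zeta}{\varphi+\alpha_0S}\ge\theta-\sqrt{\theta\delta}.
\]
Put $\alpha=\alpha_0+\ell+3\delta$. Then
\begin{IEEEeqnarray*}{rCl}
\frac1{e_0(q)}&\stackrel{(a)}{\le}&\|\rho_0-\zeta\|^2\\
&\le&\alpha_0+\delta+\ell+q-\theta+2\sqrt{\theta\delta}\\
&\stackrel{(b)}{\le}&\alpha+q-\theta/2,
\end{IEEEeqnarray*}
where
\begin{itemize}
\item[-] $(a)$ is the Cauchy--Schwarz inequality applied to $\ip{\rho_0-\zeta}{\xi_0}=-1$, and
\item[-] $(b)$ uses $2\sqrt{\theta\delta}\le\theta/2+2\delta$.
\end{itemize}
From this bound, \eqref{eq:theta} and $e_1(q)\le1/(m+q)$, we obtain
\begin{equation}\label{eq:errors}
e_0(q)\ge\frac1{\alpha+q}+\frac{\theta(q)}{2(\alpha+q)^2},\qquad
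e_1(q)\le\frac1{m+\ell+q}+\frac{\theta(q)}{(m+q)^2}.
\end{equation}

\subsubsection*{Integration}
The function $\theta$ takes values in $[0,\ell]$, and it is nonincreasing. To see the latter, let $q'>q$. Observing $T_{q'}$ is equivalent to observing $T_q$ together with $\sqrt{q'-q}\,S+G$. Estimating $\xi_1$ linearly from the new observation shows that $1/e_1(q')\ge1/e_1(q)+q'-q$.

The hypotheses give $\alpha_0\le L$, $\ell\le1/\tau\le2L$ and $3\delta\le L$, so $\alpha\le4L\le m$. For every $x>0$ we then have
\[
\int_0^x\frac{dq}{(\alpha+q)^2}=\frac{x}{\alpha(\alpha+x)}\ge\frac m\alpha\int_0^x\frac{dq}{(m+q)^2}.
\]
A nonnegative nonincreasing function is a positive mixture of indicators of intervals starting at $0$. Hence
\[
\int_0^\infty\frac{\theta(q)\,dq}{(\alpha+q)^2}\ge\frac{m}{4L}\,\Delta,\qquad\text{where}\quad\Delta=\int_0^\infty\frac{\theta(q)\,dq}{(m+q)^2}.
\]
Substituting \eqref{eq:errors} into \eqref{eq:int} now gives
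\begin{equation}\label{eq:two}
2I(S;J)\le\log\frac{\alpha}{\alpha_0}-\frac{m}{8L}\,\Delta,\qquad
2I(S;J|X)\ge\log\Big(1+\frac\ell m\Big)-\Delta .
\end{equation}
Let $g=\ell/(1+\ell/m)$. Since $1/\alpha_0=P+1/m\le2P$,
\[
\frac{\alpha}{\alpha_0(1+\ell/m)}\le1+gP+6P\delta .
\]
Also, $\frac m{8L}-1\ge\frac m{16L}$. Subtracting the two bounds in \eqref{eq:two} therefore yields
\begin{equation}\label{eq:almost}
e^{2I(X;J)}\,e^{m\Delta/(16L)}\le1+gP+6P\delta .
\end{equation}

\subsubsection*{Bounding $g$ by the Forwarded Noise}
We have $\mmse(G_2|S,J)=1-\tau\ell$, so (F1) gives $2I(Z;J|S)\ge-\log(1-\tau\ell)$. By the Markov chain $X-S-Z-J$ and \eqref{eq:two},
\[
2D=2I(S;J|X)+2I(Z;J|S)\ge\log\frac{1+\ell/m}{1-\tau\ell}-\Delta=-\log\Big(1-\frac gL\Big)-\Delta .
\]
Thus $g\le L(1-e^{-2D-\Delta})\le L(1-e^{-2D})+L\Delta$. Inserting this into \eqref{eq:almost} and using $e^x\ge1+x$, we get
\[
e^{2I(X;J)}+\Big(\frac{m\,e^{2I(X;J)}}{16L}-LP\Big)\Delta\le1+LP(1-e^{-2D})+6P\delta .
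\]
Either $e^{2I(X;J)}\le16L^2P/m$, or the coefficient of $\Delta$ is positive and that term can be dropped. In both cases \eqref{eq:ib} holds, and Theorem~\ref{thm:ib} is proved.\hfill\IEEEQED

\section{Concluding Remarks and Some Open Problems}\label{sec:conc}
We determined the capacity of the symmetric Gaussian diamond network with sufficiently many relays and total relay power below $\sqrt{1+P}$. In this network, optimal cooperation over noisy links requires no agreement among the relays, and their knowledge of the codebook is of no use.

The result has clear limits. We do not know whether amplify-forward remains optimal for large $K$ when $Q\ge\sqrt{1+P}$. The restriction arises because Lemma~\ref{lem:group} accounts for the noise of a group through its variance, whereas Theorem~\ref{thm:ib} uses its entropy. The threshold on the number of relays is large, and the case $K=2$ remains open. The proof also relies on symmetry, so unequal gains need a further argument.

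Finally, the three-node state-dependent model of \cite{KOP15} with a noisy source-relay link is not settled here. It would be useful to have a version of Theorem~\ref{thm:ib} for discrete channels, since it would limit what a relay can gain from a codebook that it cannot decode.

\end{document}
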